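# One delay per day: a short proof that Delay-Robust Route is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Füchsle, Molter, Niedermeier and Renken proved that finding a delay-robust route in a temporal graph is NP-complete, even when the underlying graph has bandwidth 3. We give a short, self-contained proof. One direction of our reduction is the pigeonhole principle, and the other uses one explicit set of delays. The proof lowers the bandwidth to the optimal value 2. The same lemma gives the other two hardness theorems of their paper, and strengthens their W[1]-hardness result from feedback vertex number to vertex cover number.

## 1. The problem and the results

Write $[n]=\{1,\dots,n\}$. A *temporal graph* consists of a vertex set $V$ and a set $E$ of *time arcs* $(u,v,t,\lambda)$, where $t$ and $\lambda$ are nonnegative integers. Such a time arc leaves $u$ at time $t$ and reaches $v$ at time $t+\lambda$; the number $\lambda$ is its *traversal time*. A *temporal walk* is a sequence of time arcs, each leaving the vertex that the previous one reaches, no earlier than that arrival. The *underlying graph* is the simple undirected graph obtained by forgetting times and directions.

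A *route* is a sequence of vertices. A walk *follows* the route if it visits exactly these vertices in order. A *traversal delay* adds $\delta$ to the value $\lambda$ of one time arc, and a *starting delay* adds $\delta$ to its value $t$. A route is *$x$-robust* if, whichever set of at most $x$ time arcs is delayed, some temporal walk still follows it.

> **Delay-Robust Route.** Given a temporal graph, vertices $s,z$, and integers $x,\delta\ge0$, is there an $x$-robust route from $s$ to $z$?

Cutting a closed subwalk out of a temporal walk leaves a temporal walk, so we only consider routes without repeated vertices. We work with traversal delays. Lemma 2 shows that starting delays give the same robust routes.

### Previous results

Füchsle, Molter, Niedermeier and Renken [1] introduced the problem and proved three hardness theorems.

* Their main theorem states that the problem is NP-complete for every fixed $\delta\ge1$, maximum traversal time $\lambda_{\max}\ge0$, and bandwidth at least 3 of the underlying graph. (The *bandwidth* is the least $\beta$ such that the vertices can be placed at distinct integers with adjacent vertices at most $\beta$ apart.)
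* The problem is W[1]-hard for the parameter $x+L+f$. Here $L$ is the length of a longest $s$–$z$ path in the underlying graph, and $f$ is that graph's feedback vertex number.
* Multi-Colored Monotone SAT, defined in Section 4, reduces to the problem in polynomial time. They derive the first two results from this one.

They also solve the problem in polynomial time on forests, and they leave the parameter vertex cover number open. I know of no other proof of their hardness theorems.

### What is new

The main contribution is a simpler proof of their main theorem, in the following stronger form.

**Theorem 1.** *For all fixed integers $\delta\ge1$, $\lambda_{\max}\ge0$ and $\beta\ge2$, Delay-Robust Route is NP-complete on temporal graphs with maximum traversal time $\lambda_{\max}$ whose underlying graph has bandwidth $\beta$. This holds for both types of delay.*

The reduction in [1, Section 4.1] uses selection, validation and finalization gadgets. Its analysis tracks the worst-case arrival time for every number of delays through these gadgets, using two inductions and several case distinctions. Our reduction has no selection or finalization gadgets: two plain paths with one departure per day take their place. Its analysis computes no worst-case arrival times. There are $x+1$ days, and a route is robust exactly when it can be travelled within each single day.

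The other two theorems of [1] then take one paragraph each (Section 4). We obtain W[1]-hardness even for $x$ plus the vertex cover number.

Several ingredients come from earlier work. From [1] we keep a time window for each variable, the encoding of a value by two mirrored times, and the encodings of formulas and cliques in Section 4. The dynamic program for membership in NP is also theirs, and we reprove it in full. Expressing satisfiability as the search for a conflict-free path goes back to Gabow, Maheshwari and Osterweil [2]. The only results used without proof are the NP-hardness of 3-SAT [3] and, in Section 4, the W[1]-hardness of Multicolored Clique [4].

## 2. The reduction

A *tagged digraph* is a simple digraph $H$ with distinct terminals $s',z'$, in which some arcs carry a *tag* $(i,a)\in[n]\times[m]$. We read this tag as "variable $i$ has value $a$". A path is *consistent* if its tags never give two different values to the same variable.

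We turn $H$ into an instance of Delay-Robust Route. Put
$$q=2n,\qquad x=q-1.$$
Using new vertices, attach two directed paths to $H$:

* an *entrance* with arcs $e_1,\dots,e_q$, from a new vertex $s$ to $s'$;
* an *exit* with arcs $g_1,\dots,g_{q+1}$, from $z'$ to a new vertex $z$.

Divide time into $q$ *days* of $m$ *hours*, so that hour $h\in[m]$ of day $d\in[q]$ is time $(d-1)m+h$. The arcs run according to the following timetable. Each *run* is a time arc with traversal time 0.

| Arc | Runs |
|---|---|
| entrance arc | every day at hour $1$ |
| exit arc | every day at hour $m$ |
| untagged arc of $H$ | every day at every hour |
| arc tagged $(i,a)$ | on day $2i-1$ only at hour $a$; on day $2i$ only at hour $m+1-a$; on all other days at every hour |

The construction takes time polynomial in $n$, $m$ and the size of $H$. Every $s$–$z$ path consists of the entrance, an $s'$–$z'$ path $P$ of $H$, and the exit. Call this route $\widehat P$.

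**Lemma 1.** *For every $\delta\ge1$ and every $s'$–$z'$ path $P$ of $H$, the following are equivalent.*

* (a) *$P$ is consistent.*
* (b) *For each day, some undelayed temporal walk follows $P$ using only runs of that day.*
* (c) *$\widehat P$ is $x$-robust.*

*In particular, the instance has an $x$-robust $s$–$z$ route if and only if $H$ has a consistent $s'$–$z'$ path.*

**Proof.** (a)⇔(b). Let $a_1,\dots,a_r$ be the values that the tags of $P$ give to variable $i$, in order along $P$. On days $2i-1$ and $2i$, all other arcs of $P$ run at every hour and take no time, so they impose no constraint. Thus $P$ can be followed within day $2i-1$ exactly when $a_1\le\dots\le a_r$, and within day $2i$ exactly when $a_1\ge\dots\ge a_r$. Both hold exactly when the values are all equal.

(b)⇒(c). There are $q$ days and at most $q-1$ delays, so on some day no run is delayed. On that day, take the entrance at hour 1, follow $P$, and take the exit at hour $m$.

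(c)⇒(b). Suppose that $P$ cannot be followed within day $d$. Delay

* the day-$j$ run of $e_j$, for each $1\le j<d$;
* the day-$j$ run of $g_j$, for each $d<j\le q$.

These are $q-1$ delays. Suppose that a temporal walk still follows $\widehat P$.

For $j<d$, the delayed run of $e_j$ arrives after the day-$j$ run of $e_{j+1}$ has left. So if the walk takes $e_j$ on day $j$ or later, it takes $e_{j+1}$ on day $j+1$ or later. The same holds for $g_j$ and $g_{j+1}$ when $d<j\le q$.

The walk takes $e_1$ on day 1 or later, and hence $e_d$ on day $d$ or later. It cannot follow $P$ within day $d$, so it takes $g_{d+1}$ on day $d+1$ or later. Hence it takes $g_{q+1}$ on day $q+1$ or later. This is impossible, as there are only $q$ days. ∎

## 3. Proof of Theorem 1

### Hardness

Take a 3-SAT formula with $n$ variables and $c\ge1$ clauses of three literals each, allowing repeated literals. Set $m=2$. Identify the positive literal of variable $i$ with the tag $(i,1)$, and the negative literal with $(i,2)$.

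Let $H$ have vertices $0,1,\dots,3c$, with $s'=0$ and $z'=3c$. For the $j$-th clause $\ell_1\vee\ell_2\vee\ell_3$, put $w=3(j-1)$. Add the five arcs that make up the following three paths, with tags as shown:

$$
\begin{aligned}
&w\xrightarrow{\ \ell_1\ }w+2\longrightarrow w+3,\\
&w\longrightarrow w+1\xrightarrow{\ \ell_2\ }w+2\longrightarrow w+3,\\
&w\longrightarrow w+1\xrightarrow{\ \ell_3\ }w+3.
\end{aligned}
$$

These are the only paths from $w$ to $w+3$, and every $s'$–$z'$ path visits all the vertices $0,3,\dots,3c$. So an $s'$–$z'$ path is precisely a choice of one literal from each clause. A consistent choice exists exactly when the formula is satisfiable. Lemma 1 therefore gives NP-hardness for every fixed $\delta\ge1$.

Place the entrance vertices in order before $0,1,\dots,3c$, and the exit vertices in order after them. Adjacent vertices are then at most 2 apart, so the bandwidth is at most 2. All traversal times are 0.

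To attain the prescribed values exactly, give the runs of the last arc $g_{q+1}$ traversal time $\lambda_{\max}$. Also add a separate component with underlying graph $K_{\beta+1}$, which has bandwidth $\beta$, and with traversal times 0. Neither change affects which $s$–$z$ routes are robust.

### Membership in NP

By the next lemma, the route itself is a certificate. The recurrence is that of [1, Section 3.2]. We observe that it holds for both types of delay, so their equivalence needs no separate proof.

**Lemma 2.** *Whether a route $(v_0,\dots,v_k)$ without repeated vertices is $x$-robust can be decided in polynomial time. The answer is the same for both types of delay.*

**Proof.** We may assume $x\le|E|$. Consider a traveller who is at $v_{j-1}$ at time $t$. List the time arcs from $v_{j-1}$ to $v_j$ that are scheduled to leave at time $t$ or later, in order of their scheduled arrival times $\alpha_1\le\alpha_2\le\cdots$. Pad this sequence with $\infty$. With at most $y$ delays of either type on this step, the traveller's earliest arrival at $v_j$ is, in the worst case,
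$$F_j(t,y)=\min\{\alpha_1+\delta,\ \alpha_{y+1}\}.$$
Indeed, the traveller can take the first listed arc, if there is one, or an undelayed arc among the first $y+1$, if there are that many. Conversely, delaying the first $y$ listed arcs (all of them, if there are fewer) makes no unlisted arc available and permits no earlier arrival.

Let $A_j(y)$ be the earliest arrival time at $v_j$ along the route, maximized over all sets of at most $y$ delays. The value $\infty$ means that $v_j$ is not reached. Different steps of the route use disjoint sets of time arcs, and $F_j$ is nondecreasing in $t$. Splitting the delays between step $j$ and the earlier steps therefore gives
$$A_0(y)=0,\qquad A_j(y)=\max_{0\le y'\le y}F_j\bigl(A_{j-1}(y'),\,y-y'\bigr).$$
The route is $x$-robust exactly when $A_k(x)<\infty$. The recurrence can be evaluated in polynomial time and does not depend on the type of delay. ∎

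This completes the proof of Theorem 1.

The bound $\beta\ge2$ is optimal unless P = NP. A graph of bandwidth at most 1 is a disjoint union of paths, so there is at most one route to test with Lemma 2.

## 4. The other two hardness theorems

**Theorem 2.** *For every fixed $\delta\ge1$, Delay-Robust Route is W[1]-hard for the parameter $x+\mathrm{vc}$, where $\mathrm{vc}$ is the vertex cover number of the underlying graph.*

Since $f\le\mathrm{vc}$ and $L\le2\,\mathrm{vc}$, this implies the W[1]-hardness for $x+L+f$ proved in [1].

We reduce from Multicolored Clique. Its input is a graph whose vertices are partitioned into classes $V_1,\dots,V_k$, with $k\ge2$. It asks for a clique with one vertex in each class, and it is W[1]-hard for the parameter $k$ [4].

**Proof.** Put $n=k$, $m=\max_i|V_i|$ and $K=\binom k2$. Number the vertices within each class, and number the $K$ pairs of classes. Create vertices $s'=u_0,u_1,\dots,u_K=z'$. Suppose that the $p$-th pair is $V_i,V_j$. For every edge between the $a$-th vertex of $V_i$ and the $b$-th vertex of $V_j$, add a new vertex $w$ and the arcs
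$$u_{p-1}\xrightarrow{\ (i,a)\ }w\xrightarrow{\ (j,b)\ }u_p .$$
An $s'$–$z'$ path chooses one edge for each pair of classes. It is consistent exactly when the chosen edges use a single vertex of each class, that is, when they form a multicolored clique. Apply Lemma 1. We have $x=2k-1$, and the vertices $u_p$ together with the entrance and exit vertices form a vertex cover of size $K+4k+2$. ∎

An instance of *Multi-Colored Monotone SAT* consists of disjoint nonempty sets $X_1,\dots,X_n$ of Boolean variables and a formula $\Phi$ built from these variables using only $\wedge$ and $\vee$. It asks whether $\Phi$ has a satisfying assignment with exactly one true variable in each $X_i$.

**Theorem 3** ([1]). *Multi-Colored Monotone SAT reduces to Delay-Robust Route in polynomial time.*

**Proof.** Put $m=\max_i|X_i|$ and build $H$ recursively from $\Phi$. An occurrence of the $a$-th variable of $X_i$ becomes a path of two arcs, the first tagged $(i,a)$. Conjunction becomes series composition, and disjunction becomes parallel composition. By induction on $\Phi$, an assignment satisfies $\Phi$ exactly when some $s'$–$z'$ path carries only tags of true variables. The variables on a path can all be made true, with exactly one true variable in each $X_i$, exactly when the path is consistent. Apply Lemma 1. ∎

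## References

[1] E. Füchsle, H. Molter, R. Niedermeier and M. Renken. Delay-robust routes in temporal graphs. *STACS 2022*, LIPIcs 219, 30:1–30:15. Section numbers refer to the full version, arXiv:2201.05390.

[2] H. N. Gabow, S. N. Maheshwari and L. J. Osterweil. On two problems in the generation of program test paths. *IEEE Transactions on Software Engineering* SE-2(3):227–231, 1976.

[3] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum Press, 1972, 85–103.

[4] M. R. Fellows, D. Hermelin, F. Rosamond and S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoretical Computer Science* 410(1):53–61, 2009.
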